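# Optimal shot cost of the generalized eigenvalue problem in subspace-based excited state methods

Claude

*Autonomous unpublished manuscript*

## Abstract

Quantum subspace expansion (QSE) obtains excited-state energies from a generalized eigenvalue equation whose matrices are sampled on a quantum computer. Existing shot bounds grow quadratically with the inverse of the smallest overlap eigenvalue, and the usual remedy of thresholding can remove excited states. We give an adaptive measurement protocol whose cost is linear in this inverse, up to a doubly logarithmic factor. It returns every root, with no thresholding, gap assumption or first-order approximation. We prove that its worst-case cost is optimal up to logarithms among all protocols that measure one copy of the reference state at a time. We also determine the optimal cost of joint measurements up to a constant, and show that fixed measurement settings cannot avoid the quadratic law in general. The savings require an ancilla register and deeper circuits.

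## I. Introduction

Molecular excited states are a natural target for quantum computers. Subspace methods such as QSE [1] deliver many of them at once, by sampling a Hamiltonian matrix $\mathbf H$ and an overlap matrix $\mathbf S$ and solving $\mathbf Hc=E\mathbf Sc$ classically. Their weak point is the amplification of shot noise when $s=\lambda_{\min}(\mathbf S)$ is small.

Kwao et al. [2] quantified this effect for excited states. For $n\times n$ matrices and accuracy $\delta$, their first-order bound asks for $O(n^2/s^2\delta^2)$ shots per element, or $O(n^4/s^2\delta^2)$ in total. They found that thresholding [3] loses states, and knew of no general remedy at intermediate condition numbers. Kang and Whaley [4], improving on Ref. [5], obtained $O(n/\delta^2)$ shots per element when thresholding leaves a bounded condition number. Other work adapts the allocation of shots among given settings [6–8]. To our knowledge, the smallest possible cost of the spectrum has not been determined.

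Let $h$ be the energy scale, $\Gamma$ the normalization of the operator pool ($\Gamma=n$ for standard excitations), and $M\in[1,n^2]$ a measure of how crowded the roots are. These are defined in Section II A. Our contributions are as follows.

(a) All $n$ roots can be found with
$$N=\tilde O\!\left(\frac{\Gamma M h^2}{s\,\delta^2}\right)\tag{1}$$
shots in total, where the tilde hides logarithms (Results 1 and 2).

(b) No single-copy protocol, however adaptive, improves Eq. (1) in the worst case by more than logarithms (Result 3). With joint measurements, the optimum over all spectra is $\Theta(\Gamma nh^2/s\delta^2)$ (Result 4).

(c) Fixed settings require $\Omega(1/s^2)$ shots (Result 5). The factor $1/s$ is unavoidable even for a pure state with single and double excitations (Result 7).

(d) For singular $\mathbf S$, the resolvable low-lying roots are recovered without spurious solutions (Result 6).

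Several ingredients are known. Our circuit is a linear combination of unitaries [9], which for one known coefficient vector has quadratically less sampling overhead than its Hadamard-test version [10]. Resolving small eigenvalues scale by scale, and the need for adaptivity in doing so, come from adaptive state tomography [11,12]. Result 1 transfers that idea to QSE. The main new steps are the energy-resolved refinement of Result 2 and the matching lower bound of Result 3. Recent bounds on estimating the spectrum of a density matrix [13,14] concern total variation error, whereas we control each root.

## II. Theory

### A. Quantum subspace expansion

For a pure or mixed reference $\rho$ and a pool $\hat G_1,\dots,\hat G_n$,
$$\mathbf S_{IJ}=\operatorname{tr}(\rho\,\hat G_I^\dagger\hat G_J),\qquad \mathbf H_{IJ}=\operatorname{tr}(\rho\,\hat G_I^\dagger\hat H\hat G_J).$$
We assume $\sum_I\hat G_I^\dagger\hat G_I\preceq\Gamma$, so that $\operatorname{tr}\mathbf S\le\Gamma$. Scalars in matrix expressions multiply the identity.

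We also assume an unbiased energy readout with outcome $y\in[-h,h]$. Measuring one randomly drawn Pauli term provides this, with $h$ the 1-norm of the coefficients. The roots $E_1\le\dots\le E_n$ then lie in $[-h,h]$. A shot uses one copy of $\rho$.

For $0<\delta\le h$, define the crowding number
$$M=M(\delta)=\max_{k\le l}\frac{(l-k+1)^2\,\delta}{E_l-E_k+\delta}.\tag{2}$$
It obeys $\max(1,n^2\delta/3h)\le M\le n^2$, and $M(\delta)/\delta$ decreases with $\delta$.

For Hermitian estimates $(\tilde{\mathbf H},\tilde{\mathbf S})$, we write $\mathrm{err}\preceq F$ to mean
$$\pm(\tilde{\mathbf H}-\mathbf H)\preceq F\quad\text{and}\quad\pm h(\tilde{\mathbf S}-\mathbf S)\preceq F.$$

### B. Measurement through an index register

A setting is a list of vectors $v_a\in\mathbb C^n$ with $\sum_av_av_a^\dagger\preceq1$. We apply the two contractions
$$|\phi\rangle\mapsto\Gamma^{-1/2}\sum_I|I\rangle\,\hat G_I|\phi\rangle,\qquad |I\rangle\mapsto\sum_a(v_a)_I|a\rangle,\tag{3}$$
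with ancillas flagging failure as a null outcome. We then measure $a$ and read out the energy. Outcome $a$ has Kraus operator $\Gamma^{-1/2}\sum_I(v_a)_I\hat G_I$, so
$$\Pr(a)=v_a^\dagger\mathbf Sv_a/\Gamma,\qquad \mathbb E[y\,1_a]=v_a^\dagger\mathbf Hv_a/\Gamma.\tag{4}$$
A small overlap now appears as a rare event, whose variance is as small as its mean.

### C. Error analysis

#### 1. One round of sampling

Let $X$ be invertible, with columns satisfying $x_k^\dagger\mathbf Sx_k\le2$, and let $b=\|X\|^2$. In each shot, draw an offset $d\in\{0,\dots,n-1\}$ with probability $\pi_d>0$ and record a matrix $Z$.

- If $d=0$, use the vectors $x_k/\sqrt b$. Outcome $k$ gives $Z=(b\Gamma/\pi_0)\,e_ke_k^\dagger$.
- If $d\ge1$, use $(x_k+\omega x_l)/\sqrt{8b}$ for $l=k+d\le n$ and $\omega\in\{\pm1,\pm i\}$. Outcome $(k,\omega)$ gives $Z=(2b\Gamma/\pi_d)(\bar\omega\,e_ke_l^\dagger+\omega\,e_le_k^\dagger)$.
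- A null outcome gives $Z=0$.

These are valid settings, since $\sum_a v_av_a^\dagger\preceq XX^\dagger/b\preceq1$. Equation (4) and $\sum\omega=\sum\omega^2=0$ give $\mathbb EZ=X^\dagger\mathbf SX$ and $\mathbb E[yZ]=X^\dagger\mathbf HX$. The sample means define $X^\dagger\tilde{\mathbf S}X$ and $X^\dagger\tilde{\mathbf H}X$.

For any positive weights $W=\operatorname{diag}(w_k)$, set
$$q=\max_{k,l}\frac1{\pi_{|k-l|}\sqrt{w_kw_l}},\qquad Y=W^{-1/2}ZW^{-1/2}.$$
Then $\|Y\|\le2b\Gamma q$. The pair $\{k,l\}$ occurs with probability at most $2\pi_{|k-l|}/b\Gamma$, and $Y^2$ is then diagonal and supported on that pair. Hence
$$\|\mathbb EY^2\|\le8b\Gamma q^2\max_k\sum_l\pi_{|k-l|}\le16b\Gamma q^2.$$
The same bounds hold for $yY/h$.

The matrix Bernstein inequality [15] applies to $N$ independent centered Hermitian matrices with norm at most $R$ and second moment at most $\sigma^2$. Their mean exceeds $t$ in norm with probability at most $2n\exp[-Nt^2/(2\sigma^2+2Rt/3)]$. Take $R=4b\Gamma q$ and $t=\epsilon q$ with $\epsilon\le1$. With probability at least $1-p'$,
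$$N\ge\frac{35\,b\Gamma}{\epsilon^2}\ln\frac{4n}{p'}\quad\Longrightarrow\quad\mathrm{err}\preceq\epsilon qh\,X^{-\dagger}WX^{-1}.\tag{5}$$

Each round below uses fresh shots and at most $n$ choices of $W$. Taking $p'=p/(2n\ell^2)$ in round $\ell$ keeps the total failure probability below $p$. We write $\Lambda=\ln(2nL/p)$, where $L$ is the number of rounds.

#### 2. Removing the quadratic dependence on the overlap

Suppose we know a matrix $P$ with
$$\tfrac12(\mathbf S+\mu)\preceq P\preceq\tfrac32(\mathbf S+\mu).\tag{6}$$
This holds initially with $P=\mu=\Gamma$. Choose $X=P^{-1/2}$, $\pi_d=1/n$ and $W=1$, so that $X^\dagger\mathbf SX\preceq2$, $b\le2/\mu$ and $q=n$. Equation (5), with $2\epsilon/3n$ in place of $\epsilon$, gives
$$\mathrm{err}\preceq\epsilon h(\mathbf S+\mu)\quad\text{using}\quad O\!\left(\frac{n^2\Gamma\Lambda}{\mu\epsilon^2}\right)\text{ shots}.\tag{7}$$
For $\epsilon=1/4$, the overlap error is bounded by $\frac12(\mathbf S+\mu/2)$. Thus $\tilde{\mathbf S}+\mu/2$ satisfies Eq. (6) with $\mu$ halved.

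We repeat this until $\lambda_{\min}(P)\ge3\mu$. By Eq. (6), this test can pass only if $\mu\le s$, and it must pass once $\mu\le s/5$. The final $\mu$ therefore lies in $(s/10,s]$, and the costs form a geometric series. One more round gives $\mathrm{err}\preceq\epsilon h\mathbf S$ for any chosen $\epsilon\le1/2$, at total cost $O(n^2\Gamma\Lambda/s\epsilon^2)$.

A Rayleigh quotient $e=v^\dagger\mathbf Hv/v^\dagger\mathbf Sv$ then changes by
$$\frac{|v^\dagger[(\tilde{\mathbf H}-\mathbf H)-e(\tilde{\mathbf S}-\mathbf S)]v|}{v^\dagger\tilde{\mathbf S}v}\le\frac{2h\epsilon}{1-\epsilon}\le4h\epsilon.$$
By the min–max principle, every root obeys the same bound.

**Result 1.** *With probability at least $1-p$, all roots are found to accuracy $\delta$ with $O(n^2\Gamma h^2\Lambda/s\delta^2)$ shots.*

#### 3. Refining the energy resolution

Couplings between distant levels need less precision than couplings between neighbors. We exploit this by measuring errors relative to energy distance, as in relative perturbation theory [16].

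Let $(A,B)$ be the current estimate of $(\mathbf H,\mathbf S)$. Choose $X$ with $X^\dagger BX=1$ and $X^\dagger AX=\operatorname{diag}(\theta_1\le\dots\le\theta_n)$. At resolution $\gamma\in\{h,h/2,\dots\}$, define
$$w_k=|\theta_k-E|+\gamma,\qquad D(E,\gamma)=X^{-\dagger}WX^{-1}.$$
We maintain two conditions:
$$\text{(I)}\ \ \mathrm{err}\preceq\frac{h\mathbf S}{60},\qquad\text{(II)}\ \ \mathrm{err}\preceq\frac{D(E,\gamma)}{30}\ \text{ for all }|E|\le3h.$$
Condition (I) implies $\mathbf S/2\preceq B\preceq2\mathbf S$ and $|\theta_k|\le2h$. The previous subsection supplies (I) at cost $O(n^2\Gamma\Lambda/s)$. At $\gamma=h$ it implies (II), because $D\succeq hB$.

*Accuracy.* By (II), $\mathbf H-E\mathbf S\preceq A-EB+D/2$. For $E=\theta_k+\gamma$, the right side is nonpositive on the span of $x_1,\dots,x_k$, so $E_k\le\theta_k+\gamma$. The mirror argument on $x_k,\dots,x_n$ gives
$$|E_k-\theta_k|\le\gamma.\tag{8}$$
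We stop when $\gamma\le\delta$.

*Sampling.* Otherwise, run a round with this $X$ and with $\pi_d=1/[(d+1)c_n]$, where $c_n=\sum_{j\le n}1/j$. Here $X^\dagger\mathbf SX\preceq2$ and $b=\|B^{-1}\|\le2/s$. For every $E$, Eqs. (8) and (2) give
$$w_kw_l\ge\gamma(|\theta_k-\theta_l|+\gamma)\ge\frac\gamma3(|E_k-E_l|+\gamma)\ge\frac{\gamma^2(|k-l|+1)^2}{3M(\gamma)}.$$
Let $q_*$ be the largest $q$ over the $n$ choices $E=\theta_j$. It is computable from the data and satisfies $1/h\le q_*\le c_n\sqrt{3M(\gamma)}/\gamma$.

Put $J=1+\log_2(h/\delta)$ and $\eta=1/(840J)$. Apply Eq. (5) at each $E=\theta_j$ with $\epsilon=\eta/(2hq_*)$. If $\theta_j$ is nearest to an arbitrary $E$, then $D(\theta_j,\gamma)\preceq2D(E,\gamma)$. The new estimate $(A',B')$ therefore satisfies
$$\mathrm{err}'\preceq\eta D(E,\gamma)\ \text{ for all }E,\quad\text{using}\quad O\!\left(\frac{\Gamma h^2M(\gamma)}{s\gamma^2}c_n^2J^2\Lambda\right)\text{ shots}.\tag{9}$$
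Since $D(0,\gamma)\preceq3hB\preceq6h\mathbf S$, it satisfies (I).

*Change of basis.* It remains to prove (II) at resolution $\gamma/2$, with $D'$ built from the new eigenvectors $X'$ and roots $\theta'_k$. Let $z=E+i\tau$, with $|E|\le3h$ and $\tau\in\{h,h/2,\dots,\gamma\}$. Consider
$$T=W^{-1/2}X^\dagger(A'-zB')XW^{-1/2}.$$
By (II) and Eq. (9), $T$ differs from $\operatorname{diag}[(\theta_k-z)/w_k]$ by at most $(\frac1{30}+\eta)(1+|z|/h)\le\frac15$ in norm. These diagonal entries have modulus at least $1/\sqrt2$, so $\|T^{-1}\|\le2$. Taking the imaginary part of $(A'-zB')^{-1}=XW^{-1/2}T^{-1}W^{-1/2}X^\dagger$ gives
$$X'\operatorname{diag}\!\left[\frac{\tau}{(\theta'_k-E)^2+\tau^2}\right]X'^\dagger\preceq2D(E,\gamma)^{-1}.\tag{10}$$

Each $w'_k=|\theta'_k-E|+\gamma$ lies in $[\gamma,6h]$, so some allowed $\tau$ lies in $[w_k'/6,w_k']$. For that $\tau$, the $k$th diagonal entry is at least $1/(7w_k')$. Summing Eq. (10) over the at most $J$ values of $\tau$ gives $D'(E,\gamma)^{-1}\preceq14J\,D(E,\gamma)^{-1}$. Therefore
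$$D(E,\gamma)\preceq14J\,D'(E,\gamma)\preceq28J\,D'(E,\gamma/2).$$
As $28J\eta=1/30$, Eq. (9) now gives (II), completing the induction.

*Total cost.* For $\gamma>\delta$ we have $M(\gamma)/\gamma^2\le M(\delta)/(\delta\gamma)$, and these terms sum to at most $2M(\delta)/\delta^2$. The initial cost is absorbed because $Mh^2/\delta^2\ge n^2/3$.

**Result 2.** *Let $\mathbf S\succ0$. With probability at least $1-p$, the protocol finds every root to accuracy $\delta$ with*
$$N=O\!\left(\frac{\Gamma M(\delta)h^2}{s\,\delta^2}\,\ln^2(2n)\,\ln^2\frac{2h}{\delta}\;\Lambda\right)$$
*shots, in $L=O(\ln(2\Gamma h/s\delta))$ rounds. It needs no prior knowledge of $s$ or $M$.*

### D. Lower bound for single-copy measurements

We now allow any measurement on each copy, chosen using all earlier outcomes. The hard instances hide one outlying root beside a random cluster.

#### 1. Hard instances

Fix $s\le\Gamma/n$. On $(\mathbb C^n\otimes\mathbb C^2)\oplus\mathbb C$, take $\hat G_I=\sqrt\Gamma\,|1\rangle\langle I|\otimes1$ and $\hat H=h\,1\otimes\sigma_z$, both zero on the last summand. For Hermitian $\mathcal K$ with $\|\mathcal K\|\le1$, let
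$$\rho[\mathcal K]=\frac s{2\Gamma}(1+\mathcal K\otimes\sigma_z)\oplus\Big(1-\frac{ns}\Gamma\Big).\tag{11}$$
Then $\mathbf S=s$, and the roots are the eigenvalues of $h\mathcal K$.

Let $t=\delta/h\le1/32$ and $\mathcal K=tK\oplus K_0$. The $m\times m$ block $K$ is unknown. The known block $K_0$ has eigenvalues $-\frac12-\frac j{2(n-m)}$ for $j=1,\dots,n-m$. A window of width $w\le2h$ holds at most $m+1+2nw/h$ roots, so
$$M\le8m^2+16n^2\delta/h.\tag{12}$$

Let $\Xi$ be Hermitian with density proportional to $e^{-m\operatorname{tr}\Xi^2/2}$. Let $u$ be an independent complex Gaussian vector with covariance $1/m$. With $\beta=9$, compare the hypotheses
$$\mathsf H_0:\ K=\Xi,\qquad\mathsf H_1:\ K=\Xi+U,\quad U=\beta uu^\dagger.$$
With probability tending to one as $m\to\infty$, $\|\Xi\|\le3$ and $0.9\le\|u\|^2\le1.1$ [17]. On this event $\|tK\|\le1/2$. Moreover, $E_n\le3\delta$ under $\mathsf H_0$, while $E_n\ge5.1\delta$ under $\mathsf H_1$.

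We first study a classical experiment with $Q$ queries. Query $j$ adaptively draws a rank-one projector $\Pi_j=v_jv_j^\dagger$ with $\mathbb E[\Pi_j\mid\text{past}]=1/m$. It returns
$$z_j=\tau\operatorname{tr}(K\Pi_j)+\xi_j,\qquad\xi_j\sim\mathcal N(0,1).$$
Let $\mathrm{KL}$ be the relative entropy of its transcript under $\mathsf H_1$ with respect to $\mathsf H_0$.

#### 2. Detecting the outlier requires locating it

Use the inner product $\langle F,F'\rangle=\operatorname{tr}FF'$ on Hermitian matrices. Given $U$ and $j$ queries, $K$ is Gaussian with covariance and mean
$$C_j=\Big(m+\tau^2\sum_{i\le j}\Pi_i\langle\Pi_i,\cdot\rangle\Big)^{-1},\qquad C_j\Big(mU+\tau\sum_{i\le j}z_i\Pi_i\Big).$$
Given $U$, the past and $\Pi_j$, the answer $z_j$ is thus Gaussian with variance $\sigma_j^2=1+\tau^2\langle\Pi_j,C_{j-1}\Pi_j\rangle$. Relative to $U=0$, its mean is shifted by $x=\langle a_j,U\rangle$ standard deviations, where $a_j=\tau mC_{j-1}\Pi_j/\sigma_j$. The Sherman–Morrison formula gives
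$$a_j\langle a_j,\cdot\rangle=m^2(C_{j-1}-C_j).\tag{13}$$

The standardized answer $\zeta$ has likelihood ratio $f(\zeta)=\mathbb E_xe^{x\zeta-x^2/2}$. Hence $f'/f=\langle a_j,U_j\rangle$, where $U_j$ is the posterior mean of $U$ after query $j$. The Gaussian logarithmic Sobolev inequality [18] bounds the relative entropy of this step by $\frac12\mathbb E(f'/f)^2$. Here and below, expectations are under $\mathsf H_1$. The chain rule and Eq. (13) give
$$\mathrm{KL}\le\frac{m^2}2\sum_j\mathbb E\langle U_j,(C_{j-1}-C_j)U_j\rangle.$$

The sequence $U_j$ is a martingale, and $C_{j-1}\preceq1/m$ is fixed by the past. Thus
$$\mathbb E\langle U_j,C_{j-1}U_j\rangle\le\mathbb E\langle U_{j-1},C_{j-1}U_{j-1}\rangle+\tfrac1m\mathbb E\|U_j-U_{j-1}\|_F^2.$$
The sum telescopes, and orthogonality of martingale increments leaves
$$\mathrm{KL}\le\tfrac m2\,\mathbb E\|U_Q\|_F^2.\tag{14}$$

#### 3. The outlier cannot be located

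Put $\alpha=6\beta\tau\ln m/m$. Assume $m\ge2$, $\alpha\le1$ and $Q\le m/\alpha^2$.

Revealing $\Xi$ can only increase $\mathbb E\|U_Q\|_F^2$, so we condition on it. Set $z'_j=z_j-\tau\operatorname{tr}(\Xi\Pi_j)$ and $Y_j=\tau\beta\sum_{i\le j}z_i'\Pi_i$. The posterior density of $u$ is proportional to
$$\exp\Big(-m\|u\|^2+u^\dagger Y_ju-\tfrac12\tau^2\beta^2\sum_{i\le j}|v_i^\dagger u|^4\Big).$$
While $Y_j\preceq m/2$, this is a centered Gaussian of covariance $2/m$ times an even log-concave factor. By Hargé's inequality [19], such a factor cannot increase the expectation of a convex function. Hence $\mathbb E[uu^\dagger\mid\text{past}]\preceq2/m$, and
$$\mathbb E[e^{\alpha z'_{j+1}}\mid\text{past},\Pi_{j+1}]\le\frac{e^{\alpha^2/2}}{1-2\alpha\tau\beta/m}\le\frac{e^{\alpha^2/2}}{1-\alpha^2/2}\le1+3\alpha^2.$$
Averaging over the projector gives $\mathbb E[e^{\alpha z'_{j+1}\Pi_{j+1}}\mid\text{past}]\preceq1+3\alpha^2/m$.

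Stop the process when $Y_j\preceq m/2$ first fails. By the Golden–Thompson inequality, the stopped value of $\operatorname{tr}\exp(6Y_j\ln m/m)$ has expectation at most $m(1+3\alpha^2/m)^Q\le e^3m$. On failure it exceeds $m^3$, so failure has probability at most $e^3/m^2$.

Without failure, the posterior mean of $U$ has squared Frobenius norm at most $4\beta^2/m$. By Cauchy–Schwarz and $\mathbb E\|u\|^8\le24$, failure contributes at most $\beta^2\sqrt{24e^3}/m\le22\beta^2/m$ to the expectation. Equation (14) gives $\mathrm{KL}\le13\beta^2$.

By the Bretagnolle–Huber inequality [20], the two error probabilities of any test sum to at least $\frac12e^{-\mathrm{KL}}$. This is at least the absolute constant $e_0=\frac12e^{-13\beta^2}$.

#### 4. Reduction from quantum measurements

The state (11) is block diagonal. It has a known part and two blocks $\frac r{2m}(1+ytK)$, where $y=\pm1$ and $r=ms/\Gamma$. On block $y$, refine any measurement into rank-one elements $m\nu_y(o)\Pi_{y,o}$. Then $\nu_y$ is a probability distribution with $\sum_o\nu_y(o)\Pi_{y,o}=1/m$. Conditional on the unknown blocks, outcome $(y,o)$ has probability $\frac12\nu_y(o)[1+yt\operatorname{tr}(K\Pi_{y,o})]$.

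We simulate a shot using queries with $\tau=Rt$ and $R^2=16\ln(m^3/t^2)$. With probability $1-r$, sample from the known part. Otherwise draw $(y,o)$ from $\frac12\nu_y(o)$ and query $\Pi_{y,o}$. Accept with probability $\frac12[1+y\operatorname{clip}(z/R)]$, clipping to $[-1,1]$, and repeat until acceptance.

If the clipped variable had mean exactly $t\operatorname{tr}(K\Pi_{y,o})$, this simulation would be exact and would use $2r$ queries per shot on average. For $\|tK\|\le1/2$, clipping changes the mean by at most $\mathbb E(|\xi|/R-1/2)_+\le e^{-R^2/8}$.

Take $Q=\lfloor m/\alpha^2\rfloor\le m^3/t^2$. For $m$ above an absolute constant, $\alpha\le1$. Both $Qe^{-R^2/8}$ and the probability of an atypical $K$ are then below $e_0/8$.

Suppose $N$ shots determine $E_n$ to accuracy $\delta$ with probability $2/3$. The median of a constant number $C_1$ of repetitions fails with probability below $e_0/8$, and it separates the hypotheses. By Markov's inequality, the exact simulation exceeds $Q$ queries with probability at most $2rC_1N/Q$. If this were also below $e_0/8$, the two error probabilities would sum to less than $e_0$. Therefore
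$$N=\Omega(Q/r)=\Omega\!\left(\frac{\Gamma m^2h^2}{s\delta^2\ln^2m\,\ln(mh/\delta)}\right).$$
Choosing $m=\lfloor\sqrt{M_*}/4\rfloor$ and using Eq. (12) gives the following.

**Result 3.** *There is an absolute constant $C$ with this property. Let $0<s\le\Gamma/n$ and $C\max(1,n^2\delta/h)\le M_*\le n^2$. For the pool and Hamiltonian above, suppose a single-copy protocol finds all roots to accuracy $\delta$, with probability $2/3$, whenever $\lambda_{\min}(\mathbf S)\ge s$ and $M\le M_*$. Then*
$$N=\Omega\!\left(\frac{\Gamma M_*h^2}{s\,\delta^2\ln^3(M_*h/\delta)}\right).$$

Apart from the constant $C$, this covers all possible values of $s$ and $M$. Result 2 is thus optimal up to logarithms.

### E. Joint measurements

*Upper bound.* Apply only the first map in Eq. (3), and round $y$ randomly to $\pm h$ without changing its mean. Keep the sign and the index register. This produces a state $\sigma$ of dimension $d=2n+1$, with blocks $(\mathbf S\pm\mathbf H/h)^T/2\Gamma$ and a null block.

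We follow the tomography scheme of Ref. [21]. The random purification channel [22] turns $\sigma^{\otimes N}$ into $N$ copies of one random purification, which we view as a $d\times d$ matrix $V$ with $VV^\dagger=\sigma$. Hayashi's measurement [23] returns a unit vector $\phi$ with density proportional to $|\langle\phi|V\rangle|^{2N}$.

Thus $\phi\propto V+\zeta V'$, where $V'$ is a uniform unit vector orthogonal to $V$. The variable $\zeta^2$ is independent of $V'$ and has a beta-prime law with mean $(d^2-1)/N$. We can write $V'$ as the normalized projection of a standard complex Gaussian matrix $g$. Jensen's inequality then gives $\mathbb E\|\zeta V'\|^2\le\mathbb E\|g\|^2/N=O(n/N)$ in operator norm [17].

Stack the transposes of the two $n\times d$ row blocks of $V$ into a matrix $F$. Then $F^\dagger F=\mathbf S/\Gamma$ and $F^\dagger\Sigma F=\mathbf H/h\Gamma$, with $\Sigma=1\oplus(-1)$. The Rayleigh quotient of $v$ is the expectation of $h\Sigma$ in the direction $Fv$, and is unchanged by rescaling $F$. An error $\Delta F$ rotates this direction by an angle whose sine is at most $\|\Delta F\|\sqrt{\Gamma/s}$. When this is below one, every root moves by at most $2h\|\Delta F\|\sqrt{\Gamma/s}$. Since $\|\Delta F\|\le\sqrt2\|\zeta V'\|$, Markov's inequality shows that $O(\Gamma nh^2/s\delta^2)$ copies suffice.

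*Lower bound.* In Eq. (11), compare $\rho_0=\rho[0]$ with $\rho_u=\rho[tuu^\dagger]$. Here $t=3\delta/h$ and $u$ is a uniform unit vector. With the inverse taken on the support,
$$\operatorname{tr}(\rho_u\rho_{u'}\rho_0^{-1})=1+st^2|u^\dagger u'|^2/\Gamma.$$
Put $x=Nst^2/n\Gamma$. For $x<1$, Cauchy–Schwarz and $\mathbb E|u^\dagger u'|^{2k}\le k!/n^k$ give
$$\|\mathbb E\rho_u^{\otimes N}-\rho_0^{\otimes N}\|_1^2\le\mathbb Ee^{nx|u^\dagger u'|^2}-1\le\frac x{1-x}.$$
Success probability $2/3$ requires the left side to be at least $4/9$, so $x\ge4/13$.

**Result 4.** *Let $s\le\Gamma/n$ and $\delta\le h/3$. With arbitrary joint measurements, the worst-case number of copies needed to find all roots to accuracy $\delta$ with probability $2/3$ is $\Theta(\Gamma nh^2/s\delta^2)$.*

### F. Computational cost

Each fermionic ladder operator is the average of two unitaries. A uniform superposition of indices, followed by controlled selection of $\hat G_I$, therefore implements the first map in Eq. (3) with $\Gamma=n$. The second map acts on $\log_2n+O(1)$ qubits and takes $O(n^2)$ arbitrary one- and two-qubit gates [24]. The reference is prepared once per shot, without control or inversion. None of these gate counts depends on $s$.

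**Table I.** Total shots for $\Gamma=n$, in units of $h^2/\delta^2$ and omitting logarithms.

| Method | Shots | Status |
|---|---|---|
| Entrywise [2] | $n^4/s^2$ | First-order upper bound |
| Entrywise with thresholding [4] | $n^3$ | Assumes bounded retained condition number |
| Adaptive, single copy | $nM/s$ | Optimal over pools with given $\Gamma$ |
| Joint measurements | $n^2/s$ | Optimal over such pools and all spectra |

## III. Method

The single-copy protocol has three steps.

1. Halve $\mu$ using Eq. (7) until $\lambda_{\min}(P)\ge3\mu$.
2. Run one round to establish condition (I), and set $\gamma=h$.
3. While $\gamma>\delta$, diagonalize the current pair, sample as in Eq. (9), and halve $\gamma$.

The output is the spectrum of the last pair. Each round needs one classical diagonalization and at most $n$ index-register settings. All results here are analytical and assume ideal gates.

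## IV. Results and Discussion

### A. Low condition number case

Result 2 improves on entrywise bounds even when $s$ is of order one. Suppose the levels have multiplicity at most $m_0$ and spacing at least $g$. Equation (2) gives $M\le m_0^2\max(1,4n\delta/g)$. For bounded multiplicity, the whole spectrum then costs
$$\tilde O\!\left(\frac{nh^2}{\delta^2}+\frac{n^2h^2}{g\delta}\right),$$
compared with $O(n^3h^2/\delta^2)$ from Ref. [4]. At high precision this saves a factor $n^2$, up to logarithms.

The same bound holds for the quantum self-consistent equation-of-motion method [25]. There the reference is the Hartree–Fock state, the pool is $U(\theta)\hat G_I$, and $s=1$.

### B. Medium condition number case

Here the gain from $1/s^2$ to $1/s$ matters most. We show that better post-processing or shot allocation cannot deliver it in general.

On $\mathbb C^3\otimes\mathbb C^2$, take $\hat G_I=|1\rangle\langle I|\otimes1$ and $\hat H=h\,1\otimes\sigma_z$. For a unit vector $u$, $s\le1/3$ and $t=3\delta/h\le1$, let
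$$\rho_u^\pm=\frac{1-s}4(1-uu^\dagger)\otimes1+\frac s2\,uu^\dagger\otimes(1\pm t\sigma_z).$$
Both states have $\lambda_{\min}(\mathbf S)=s$. Their roots are $\{0,0,\pm3\delta\}$, so an accurate protocol must distinguish them.

For a measurement element $O$, let $\bar O$ be its partial trace over the qubit, normalized to unit trace. Then
$$|\operatorname{tr}O(\rho_u^+-\rho_u^-)|\le st\operatorname{tr}O,\qquad\operatorname{tr}O\rho_u^-\ge\tfrac16(1-u^\dagger\bar Ou)\operatorname{tr}O.$$
For uniform $u$, convexity gives $\mathbb E(1-u^\dagger\bar Ou)^{-1}\le\mathbb E(1-|u_1|^2)^{-1}=2$. Since $\sum\operatorname{tr}O=6$, the $\chi^2$ divergence of any fixed measurement averages to at most $72s^2t^2$. This also bounds its average relative entropy.

Given a list of $k$ measurements, some $u$ therefore makes every relative entropy at most $72ks^2t^2$. For a nonadaptive sequence, averaging the total directly removes the factor $k$. By Pinsker's inequality, success probability $2/3$ needs total relative entropy at least $2/9$.

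**Result 5.** *On this family of mixed references, every nonadaptive single-copy protocol needs $\Omega(h^2/s^2\delta^2)$ shots. Adaptive choice from a fixed list of $k$ measurements needs $\Omega(h^2/ks^2\delta^2)$.*

The example fits on three qubits, where all Pauli groupings and Clifford measurements form a finite list. The quadratic law of Ref. [2] is thus sharp for those schemes, while Result 1 needs only $\tilde O(h^2/s\delta^2)$ shots.

### C. High condition number case

When $s$ is too small to resolve, or zero, stop the first stage at an affordable $\mu$. Run Eq. (7) with $\epsilon=\delta/6h$. Following the idea of variational regularization [26], define $\mathcal R(E)=\tilde{\mathbf H}+2h\epsilon\mu-E\tilde{\mathbf S}$. For $|E|\le h$,
$$\mathbf H-(E+2h\epsilon)\mathbf S\preceq\mathcal R(E)\preceq\mathbf H-(E-2h\epsilon)\mathbf S+4h\epsilon\mu.$$
Let $\tilde E_k$ be the infimum of those $E\in[-h,h]$ at which $\mathcal R(E)$ has at least $k$ negative eigenvalues. Set $\tilde E_k=h$ if there are none.

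Define the exact roots on the range of $\mathbf S$, noting that $\mathbf H$ vanishes on its kernel. If $\mathcal R(E)$ has $k$ negative eigenvalues, the left inequality forces $k$ exact roots below $E+\delta/3$. Conversely, let $s_k$ be the minimum of $v^\dagger\mathbf Sv/v^\dagger v$ on the span of the first $k$ exact eigenvectors. If $s_k\ge\mu$, the right inequality gives $\mathcal R(E)\preceq(E_k-E+\delta)\mathbf S$ on that span.

**Result 6.** *For any $\mathbf S\succeq0$, $O(n^2\Gamma h^2\Lambda/\mu\delta^2)$ shots ensure the following with probability at least $1-p$. Every root satisfies $E_k\le\tilde E_k+\delta/3$, and $|\tilde E_k-E_k|\le\delta$ whenever $s_k\ge\mu$.*

Up to logarithms, the resolvable overlap scale falls as $1/N$, compared with $1/\sqrt N$ in Ref. [2].

### D. Cases with pure states and standard pools

The factor $1/s$ also appears for familiar pools. Let $s\le1/4$ and $h\sin2\varphi=3\delta\le h/4$, with $0<\varphi<\pi/4$. For orthonormal $\chi_0,\chi_1,\chi_2$, put
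$$\psi_\pm=\sqrt{1-r}\,\chi_0+\sqrt r\,(\cos\varphi\,\chi_1\pm\sin\varphi\,\chi_2).$$
Their overlap is $1-2r\sin^2\varphi\ge1-9r\delta^2/h^2$. Distinguishing them with probability $2/3$ requires $1-|\langle\psi_+|\psi_-\rangle|^{2N}\ge1/9$. Any measurement therefore needs $N\ge h^2/(162r\delta^2)$.

*Singles and doubles.* Take four electrons in eight spin orbitals, with the identity and all single and double excitations as the pool. Fix a single excitation $\hat g=\hat a_a^\dagger\hat a_i$ and set $\hat H=h(\hat g+\hat g^\dagger)$. Let $\chi_0$ be the quadruply excited determinant, $\chi_1$ the Hartree–Fock state, $\chi_2=\hat g\chi_1$, and $r=2s$.

The excitations commute and annihilate $\chi_0$. It follows that $\lambda_{\min}(\mathbf S)\ge r(\cos\varphi-\sin\varphi)^2\ge s$. The problem splits according to the occupations of the other six orbitals:

- Nine singles avoid $i$ and $a$. Together with their products with $\hat g$, they give nine pairs of roots $\{h,-h\}$.
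- Nine doubles avoid $i$ and $a$. Each gives the root $\pm3\delta$ for $\psi_\pm$.
- The identity and $\hat g$ give two roots with zero sum.
- All remaining roots vanish, since the orbitals $i,a$ are both empty or both full.

The eleventh largest root is thus at least $3\delta$ for $\psi_+$ and at most $0$ for $\psi_-$.

*Pauli pool.* Take the pool $\{1,Z_1,\dots,Z_m\}$, with $m=n-1\ge2$ even, and one further qubit. Let $\Phi$ be the uniform superposition of strings with $m/2$ ones. Set $\chi_0=\Phi\otimes|0\rangle$, $\chi_1=|0^m,0\rangle$, $\chi_2=|0^m,1\rangle$ and $r=2s/m$.

Split the coefficients into the identity part $v_0$, the component $a$ along $(1,\dots,1)/\sqrt m$, and the rest $v_\perp$. Then
$$v^\dagger\mathbf Sv=(1-r)\Big(|v_0|^2+\tfrac m{m-1}\|v_\perp\|^2\Big)+r|v_0+\sqrt m\,a|^2\ge s\|v\|^2,$$
using $|v_0+\sqrt m\,a|^2\ge m|a|^2/2-|v_0|^2$. Let $\hat H=h|0^m\rangle\langle0^m|\otimes\sigma_x+\hat H_0\otimes1$. Here $\hat H_0$ is supported on the span of $\Phi$ and the $Z_j\Phi$, with $m$ equally spaced eigenvalues from $h/2$ to $h$. The lowest root is $\pm3\delta$. All gaps are at least $h/4n$, so $M=1$ when $\delta\le h/16n^2$.

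**Result 7.** *Even for pure references and joint measurements, singles-and-doubles QSE needs $\Omega(h^2/s\delta^2)$ copies in the worst case. Pauli pools need $\Omega(nh^2/s\delta^2)$, matching Result 2 at $M=1$ up to logarithms.*

## V. Conclusions

The worst-case cost of a QSE spectrum is $\tilde\Theta(\Gamma Mh^2/s\delta^2)$ with single-copy measurements. Of the two powers of $1/s$ in earlier shot bounds, one comes from the choice of measurement and can be removed. The other reflects how little information the reference state carries about weakly represented roots.

The results have four limitations. (i) The constants are large and unoptimized, and we report no simulations, so we claim no saving for any particular molecule. (ii) The circuits are deeper than in standard QSE, and gate noise is not treated. (iii) Optimality in $n$ is a worst-case statement over pools, and the fermionic pool may allow a better dependence. (iv) The lower bounds assume access to copies of the reference. They do not cover amplitude estimation, which uses the preparation circuit and its inverse [27].
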